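# Sharp asymptotics of the migration threshold for dispersal-induced growth in periodic and random environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A population living on sink patches can grow if the environment varies on a long time scale $T$ and the migration rate exceeds a threshold $m^*(T)$. We determine the exponential rate of $m^*(T)$ for every bounded stationary ergodic environment on every finite network. We then obtain an asymptotic equivalent, including the constant, for all piecewise analytic periodic systems and for two broad classes of randomly switched systems. In the two-patch $(\pm1)$ model of Benaïm, Lobry, Sari and Strickler, Markov switching replaces the periodic threshold $e^{-(1-\varepsilon)T}$ by $e^{-(1-\varepsilon)T/\varepsilon}$.

## 1. Introduction

### The model

Consider a population on $N$ patches, governed by
$$x'(t)=\big[R(t/T)+mL(t/T)\big]x(t).$$
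Here $R=\operatorname{diag}(r_1,\dots,r_N)$, the columns of $L$ sum to zero, and $b_{ij}:=L_{ji}\ge0$ is the rate of migration from $i$ to $j\ne i$. We assume throughout that:

- $s\mapsto(R(s),L(s))$ is a measurable stationary ergodic process;
- $|r_i|\le\hat r$ and $\sum_{j\ne i}b_{ij}\le\hat b$ for positive constants $\hat r,\hat b$;
- every patch is a sink, that is, $\mathbb E\,r_i<0$.

Periodic environments are included by choosing the phase uniformly. No irreducibility is assumed. Let $\Lambda(m,T)$ be the almost sure exponential growth rate of the total population, started from a positive vector. The *threshold* is
$$m^*(T)=\inf\{m>0:\Lambda(m,T)>0\}.$$
We write $f\sim g$ if $f/g\to1$ as $T\to\infty$.

### Previous results

Benaïm, Lobry, Sari and Strickler [1] studied two patches whose rates $\pm1-\varepsilon$ are exchanged after each season of length $T$. From a closed formula for $\Lambda$ they obtained the threshold $e^{-(1-\varepsilon)T}$. For random season lengths they proved growth for fixed small $m$ and large $T$, without estimating the threshold. Limits at fixed $m$ on general networks are treated in [2, 6].

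Katriel [2] conjectured that the threshold is exponentially small for general periodic rates. Lobry [3] proved this for two patches. In [4], the bound $m^*(T)\le e^{-\alpha T}$ is proved for piecewise constant periodic networks that have a growing circuit, and the same comparison method is applied to random systems.

The strongest general result I know is reported in [5, §10.15.5]. For periodic systems with finitely many constant seasons and arbitrary migration graphs,
$$m^*(T)=e^{-(\kappa+o(1))T},$$
where $\kappa$ is the largest growth per migration step over closed itineraries.

We remove both periodicity and piecewise constancy from this result. In its original setting, and in several others, we replace it by an asymptotic equivalent.

### New results

An *itinerary* on $[0,t]$ consists of a walk $i_0,\dots,i_n$, with consecutive patches distinct, and jump times $0\le s_1\le\dots\le s_n\le t$. Its *gain* is $G=\int_0^t r_{i(s)}(s)\,ds$, where $i(s)$ is the patch occupied at time $s$. We give itineraries the measure
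$$d\Pi=\prod_{l=1}^n b_{i_{l-1}i_l}(s_l)\,ds_1\cdots ds_n,$$
summed over all walks. For $k\ge0$ put
$$W_t(k)=\operatorname*{ess\,sup}_{\Pi}\,(G-kn),\qquad \Phi(k)=\lim_{t\to\infty}\frac{W_t(k)}t=\inf_{t>0}\frac{\mathbb E W_t(k)}t .$$
The limit exists almost surely by Kingman's subadditive ergodic theorem. Define
$$\kappa=\sup\{k>0:\Phi(k)>0\},\qquad \sup\emptyset=0.$$

**Theorem 1 (all environments).** If $\kappa=0$, then $\Lambda(m,T)\le0$ for all $m$ and $T$. If $\kappa>0$, there are $c,m_1>0$ such that, for large $T$,
$$c\,T^{-1}e^{-\kappa T}\le m^*(T)\le e^{-(\kappa-o(1))T}.$$
Moreover, for each $\lambda>1$, we have $\Lambda(\cdot,T)>0$ on $[\lambda m^*(T),m_1]$ once $T$ is large.

If, in addition, each $b_{ij}$ is either identically zero or bounded below by some $b_0>0$, then $m^*(T)=O(e^{-\kappa T})$.

Call a periodic environment *piecewise analytic* if a period splits into finitely many intervals, on each of which the coefficients agree with functions that are real analytic near its closure.

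**Theorem 2 (periodic environments).** If the environment is periodic and piecewise analytic, and $\kappa>0$, then
$$m^*(T)\sim C\,T^{-\gamma}(\log T)^{-\nu}e^{-\kappa T}$$
with $C>0$ and $\gamma,\nu\in\mathbb Q$. The constants are given by (6) and (7) below. If the coefficients are piecewise constant, then $\nu=0$.

No genericity or nondegeneracy assumption is needed.

A *seasonal environment* is given by finitely many season types $a$, each with constant matrices $(R_a,L_a)$, and by a stationary ergodic sequence $(a_q,\tau_q)_{q\in\mathbb Z}$. Season $q$ has type $a_q$ and duration $\tau_q>0$, hence real duration $T\tau_q$. We assume $\mathbb E\tau_0<\infty$ and $\mathbb E|\log\tau_0|<\infty$. The usual random shift of the time origin makes this environment stationary.

**Theorem 3 (random seasons).** In every seasonal environment with $\kappa>0$ there is $\gamma\in[0,1]$ such that
$$m^*(T)=T^{-\gamma+o(1)}e^{-\kappa T}.$$
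In each of the following cases, $m^*(T)\sim C\,T^{-\gamma}e^{-\kappa T}$ for some $C>0$.

**(a)** In each season type the $N$ growth rates are distinct. In this case $\gamma=0$.

**(b)** The types form an irreducible Markov chain. Given the types, the durations are independent, with bounded densities that depend only on the type. Some type has a strongly connected migration graph, a unique best patch, and a duration of unbounded support. In this case $\gamma$ and $C$ are given by the renewal formulas (14).

**Theorem 4 (explicit thresholds).** Let $N=2$ and $b_{12}=b_{21}=1$.

**(a)** If $r_{1,2}(s)=-\varepsilon\pm\cos2\pi s$ and $0<\varepsilon<2/\pi$, then
$$m^*(T)\sim\sqrt{2/T}\;e^{-(1/\pi-\varepsilon/2)T}.$$

**(b)** Let $\theta\in[0,1]$ and $r_{1,2}=-\varepsilon\pm u$. Here $u$ is the Markov chain on $\{1,-1,0\}$ that jumps from $\pm1$ to $\mp1$ at rate $1-\theta$, from $\pm1$ to $0$ at rate $2\theta$, and from $0$ to each of $\pm1$ at rate $1$. If $0<\varepsilon<1/(1+\theta)$, then
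$$m^*(T)\sim\Big(\frac{2e^{\gamma_E}}{T}\Big)^{\theta}\exp\Big[-\Big(\frac1{(1+\theta)\varepsilon}-1\Big)T\Big],$$
where $\gamma_E$ is Euler's constant.

Part (a) is the sinusoidal example of [2]. In part (b), $\theta=0$ is the Markov $(\pm1)$ model of [1], and gives $m^*(T)\sim e^{-(1-\varepsilon)T/\varepsilon}$. The case $\theta=1$ describes two patches that switch independently, since a common mean-zero term in the growth rates does not affect $\Lambda$.

These two cases attain the orders $e^{-\kappa T}$ and $T^{-1}e^{-\kappa T}$, so both bounds for fixed graphs in Theorem 1 are optimal. Every $\gamma\in[0,1]$ occurs in Theorem 3. Section 7 shows that the asymptotic equivalent in Theorem 3 can fail if no further hypothesis is made.

**Methods.** Sums over migration paths are classical; see [4, 11] in this context. Section 4 adapts the critical-graph method of Akian, Bapat and Gaubert [8]. Section 5 iterates the monotone limit that defines residual entropy at zero temperature [10]. It also uses regeneration of max-plus products as in [9], and a gap estimate in the spirit of the isolation lemma [12].

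## 2. Reduction to a convex function

Let $\Lambda_0(m,T)$ be the growth rate obtained by deleting the diagonal of $L$. Comparison of cooperative systems gives
$$\Lambda_0-\hat bm\le\Lambda\le\Lambda_0.\tag{1}$$
By the Duhamel expansion, the $(j,i)$ entry of the fundamental matrix of the modified system at time $Tt$ is
$$Z_t(i,j)=\int_{i_0=i,\ i_n=j}(mT)^ne^{TG}\,d\Pi .$$
Consequently
$$F_T(y):=T\Lambda_0(e^y,T)=\lim_{t\to\infty}\frac1t\log\sum_{i,j}Z_t(i,j)\qquad(m=e^y)$$
is finite, convex and nondecreasing in $y$.

We have $G\le W_t(k)+kn$ for $\Pi$-almost every itinerary, and $\int z^n\,d\Pi\le Ne^{\hat bzt}$ for $z\ge0$. Hence
$$\Lambda_0(m,T)\le\Phi(k)+\hat b\,m\,e^{kT}.\tag{2}$$

The function $\Phi$ is finite, convex and nonincreasing. By the $L^1$ ergodic theorem there is $t$ with $\mathbb E\max_i\int_0^tr_i<0$. For $k_1=2\hat rt$ no jump in $[0,t]$ is profitable, so $\Phi(k_1)<0$. Thus $\kappa<\infty$. If $\kappa>0$, convexity gives $c'>0$ such that
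$$\Phi(\kappa)=0,\qquad \Phi(\kappa+x)\le-c'x\quad\text{for small }x\ge0.\tag{3}$$
Taking $K=k_1+1$ and using (2) at $k_1$, we also find $\delta>0$ such that
$$F_T(-KT)\le-\delta T\quad\text{for large }T.\tag{4}$$

**Lemma 5.** Suppose $0<\mu(T)\le e^{-kT}$ for some $k>0$ and all large $T$. There is $m_1>0$ such that the following hold for each $\lambda>1$.

1. If $\liminf F_T(\log\mu(T))\ge0$, then $\Lambda(\cdot,T)>0$ on $[\lambda\mu(T),m_1]$ for large $T$.
2. If $\limsup F_T(\log\mu(T))\le0$, then $\Lambda(\cdot,T)<0$ on $(0,\mu(T)/\lambda]$ for large $T$.

In particular, $F_T(\log\mu(T))\to0$ implies $m^*\sim\mu$.

*Proof.* Put $y_0=-KT$ and $y_1=\log\mu<0$.

(1) By (4) and monotonicity, $y_0<y_1$ for large $T$. By convexity, the slope of $F_T$ on $[y_1,\infty)$ is at least $s=\delta/(2K)$. So (1) gives, for $m\ge\mu$,
$$T\Lambda(m,T)\ge-o(1)+s\log(m/\mu)-\hat bmT.$$
The right side is concave in $m$. For large $T$ it is positive at $m=\lambda\mu$ and at $m_1=sk/(2\hat b)$.

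(2) Put $y=y_1-\log\lambda$. If $y\le y_0$, then $F_T(y)<0$ by (4). Otherwise, convexity on $[y_0,y_1]$ gives $F_T(y)\le-(\delta/K)\log\lambda+o(1)<0$. Monotonicity and (1) finish the proof. ∎

## 3. Proof of Theorem 1

**The case $\kappa=0$.** Keep the diagonal of $L$ in the Duhamel expansion and again use $G\le W_t(k)+kn$. The total population at time $Tt$ is then at most $e^{TW_t(k)}$ times that of an auxiliary system, in which $R=0$ and the off-diagonal entries of $L$ are multiplied by $e^{kT}$. Bounding the column sums of that system gives
$$\Lambda(m,T)\le\Phi(k)+\hat bm(e^{kT}-1).$$
If $\kappa=0$, letting $k\downarrow0$ yields $\Lambda\le0$. From now on, $\kappa>0$.

**Lower bound.** Take $k=\kappa+1/T$ in (2) and use (3). This gives $\Lambda\le-c'/T+\hat b\,m\,e^{\kappa T+1}$, so $m^*\ge cT^{-1}e^{-\kappa T}$.

**Upper bound.** Fix $k\in(0,\kappa)$, so that $\Phi(k)>0$. Let $W^{ij}_{s,t}$ be the essential supremum of $G-kn$ over itineraries on $[s,t]$ from $i$ to $j$, with value $-\infty$ if they have measure zero. Since $\Pi$ factorizes under concatenation,
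$$W^{ij}_{s,t}=\max_l\big(W^{il}_{s,u}+W^{lj}_{u,t}\big)\qquad(s<u<t).$$
In particular $W^{ii}$ is superadditive, and $|W^{ii}_{s,t}|\le\hat r(t-s)$. So $W^{ii}_{0,t}/t$ converges almost surely and in $L^1$ to a constant $\Phi_i$. Uniformly in $0\le s\le s'\le t$,
$$W^{ii}_{s,s'}\le W^{ii}_{0,s'}-W^{ii}_{0,s}\le\Phi_i(s'-s)+o(t).$$

For integer $t$, consider the patches occupied at times $0,1,\dots,t$. Cut this sequence at the last visit to its first patch, make one step, and repeat. This splits it into at most $N$ closed pieces and $N-1$ single steps. Therefore $\Phi(k)\le\max_i\Phi_i$, and we can fix $i$ and $t$ with $\mathbb EW^{ii}_{0,t}>0$.

Take $m=e^{-kT}$ and $T\ge1$. Then
$$Z_t(i,i)\ge\int_{i_0=i_n=i}e^{T(G-kn)}d\Pi,$$
so $\liminf_T T^{-1}\log Z_t(i,i)\ge W^{ii}_{0,t}$. The constant itinerary gives $T^{-1}\log Z_t(i,i)\ge-\hat rt$. Supermultiplicativity of the diagonal entries and Fatou's lemma now give
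$$F_T(-kT)\ge t^{-1}\,\mathbb E\log Z_t(i,i)>0$$
for large $T$. By Lemma 5, $m^*\le2e^{-kT}$. Since $k<\kappa$ was arbitrary, the upper bound follows.

By (1) and continuity of $F_T$, we have $F_T(\log m^*)\ge0$. Lemma 5 with $\mu=m^*$ gives growth on $[\lambda m^*,m_1]$.

**Fixed graphs.** Under the last hypothesis of the theorem, $W_t(\kappa)$ is attained by an itinerary along the graph, possibly with simultaneous jumps. This itinerary cannot leave a patch and return to it in time less than $\kappa/\hat r$. Indeed, deleting such an excursion would save at least $2\kappa$ and lose less than $2\kappa$.

Let $T>\hat r/\kappa$, let $t$ be a multiple of $1/T$, and divide $[0,t]$ into cells of length $1/T$. Each cell contains fewer than $N$ jumps. Let the $n$ jumps move within their cells, preserving their order. The resulting itineraries have measure at least $(b_0/(NT))^n$, and $TG$ changes by at most $2\hat rn$. For $m=Nb_0^{-1}e^{2\hat r}e^{-\kappa T}$ we obtain
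$$\sum_{i,j}Z_t(i,j)\ge e^{TW_t(\kappa)}.$$
Hence $F_T(\log m)\ge T\Phi(\kappa)=0$, and Lemma 5 applies. ∎

## 4. Proof of Theorem 2

We use the following consequence of resolution of singularities [7, Corollary 2.6 and Theorem 2.10]. Let $f$ and $\varphi$ be real analytic near a compact simplex $\Omega$, with $\varphi\ge0$ on $\Omega$ and $\varphi\not\equiv0$. Then
$$\int_\Omega\varphi\,e^{Tf}\sim A\,T^{-\alpha}(\log T)^{\omega}e^{T\max_\Omega f}$$
for some $A>0$, rational $\alpha\ge0$ and integer $\omega\ge0$. The case of constant $f$ is trivial.

**A weighted multigraph.** Let there be $p$ intervals of analyticity per period. Take the vertex set $\{1,\dots,N\}\times\mathbb Z/p\mathbb Z$. For each walk from $i$ to $j$ that has positive $\Pi$-measure on interval $q$, draw an edge $e$ from $(i,q-1)$ to $(j,q)$.

If the walk has $n_e$ jumps, its contribution to the Duhamel expansion is $m^{n_e}J_e(T)$, where
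$$J_e(T)\sim A_e\,e^{G_eT}\,T^{\alpha_e}(\log T)^{\omega_e}.\tag{5}$$
Here $\alpha_e\in\mathbb Q$, and $G_e$ is the essential supremum of the gain of the walk. For piecewise constant coefficients, formula (8) below shows that $\omega_e=0$.

Let $M(m,T)$ be the adjacency matrix with weights $m^{n_e}J_e(T)$. The diagonal blocks of $M^p$ are transposed monodromy matrices of the modified system, so
$$F_T(\log m)=p\log\operatorname{spr}M(m,T),$$
where $\operatorname{spr}$ denotes the spectral radius.

**The exponents.** A *cycle* is a closed directed path without repeated vertices. For a cycle $\sigma$, let $n_\sigma,G_\sigma,\alpha_\sigma,\omega_\sigma$ be the sums over its edges. Its duration is at most $D$, the length of $N$ periods, so $G_\sigma\le\hat rD$. If $n_\sigma=0$, then $G_\sigma<0$, because all patches are sinks.

Every path decomposes into cycles and fewer than $pN$ other edges. Thus $\Phi(k)>0$ if and only if $G_\sigma>kn_\sigma$ for some cycle $\sigma$. There are finitely many cycles with any given number of jumps, and $\kappa>0$. The lexicographic maximum
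$$(\kappa,\gamma,\nu)=\operatorname*{lex\,max}_{\sigma:\ n_\sigma\ge1}\ \frac{(G_\sigma,\alpha_\sigma,\omega_\sigma)}{n_\sigma}\tag{6}$$
is therefore attained, and its first coordinate is indeed $\kappa$.

Put $v_e=(G_e,\alpha_e,\omega_e)-n_e(\kappa,\gamma,\nu)$, and extend $v$ additively to paths. Every cycle, and hence every closed path, has $v\le0$ lexicographically. Call a cycle *critical* if $v_\sigma=0$. Call an edge critical if it lies on a critical cycle. There are finitely many of each.

Every cycle $\sigma$ made of critical edges is critical. Indeed, each of its edges $e$ has a return path of value $-v_e$. In reverse order, these paths form a closed path of value $-v_\sigma$. So $v_\sigma\le0$ and $-v_\sigma\le0$.

**The constant.** For $c>0$, let $M_c$ be the adjacency matrix of the critical edges, with weights $A_ec^{n_e}$. Each critical cycle has at least one jump and at most $pN$ edges. The formula $\operatorname{spr}M_c=\limsup_l(\operatorname{tr}M_c^l)^{1/l}$ gives
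$$\operatorname{spr}M_{\lambda c}\ge\lambda^{1/(pN)}\operatorname{spr}M_c>0\qquad(\lambda\ge1).$$
By continuity, there is a unique $C>0$ with
$$\operatorname{spr}M_C=1.\tag{7}$$

Put $\mu(T)=CT^{-\gamma}(\log T)^{-\nu}e^{-\kappa T}$ and take $m=\mu(T)$. By (5), the weight of a fixed cycle $\sigma$ is equivalent to
$$\Big(\prod_{e\in\sigma}A_eC^{n_e}\Big)\exp\big(v_\sigma\cdot(T,\log T,\log\log T)\big).$$
It converges to its weight in $M_C$ if $\sigma$ is critical, and to zero otherwise.

The total weight of the cycles with $n$ jumps is $O\big(e^{\hat rDT}(\hat bDT\mu)^n\big)$, uniformly in $n$. The sum of these bounds over $n>\hat rD/\kappa+1$ tends to zero. Hence the total weight of all noncritical cycles tends to zero.

Finally,
$$\det(zI-M)=\sum_{\mathcal F}(-1)^{|\mathcal F|}z^{\#\{\text{vertices not covered by }\mathcal F\}}\prod_{\sigma\in\mathcal F}\operatorname{weight}(\sigma),$$
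where $\mathcal F$ ranges over families of vertex-disjoint cycles. So the characteristic polynomial of $M(\mu(T),T)$ converges to that of $M_C$. Therefore $F_T(\log\mu(T))\to0$, and Lemma 5 gives $m^*\sim\mu$. ∎

## 5. Proof of Theorem 3

### 5.1. One season

Fix a season type, and let $w=(i_0,\dots,i_{n_w})$ be a walk in its graph. Let $b_w$ be the product of the migration rates along $w$. Put $\rho_w=\max_lr_{i_l}$, and let $d_w+1$ be the number of indices $l$ attaining this maximum. Note that $0\le d_w\le n_w$.

Over real time $t$, the walk contributes $m^{n_w}I_w(t)$ to the Duhamel expansion, where $I_w$ is $b_w$ times the convolution of the functions $e^{r_{i_l}t}$ on $[0,\infty)$. After factoring out $e^{\rho_wt}$, this is a convolution of $t^{d_w}/d_w!$ with integrable exponentials. Hence, as $t\to\infty$,
$$I_w(t)\sim c_w\,t^{d_w}e^{\rho_wt},\qquad c_w=\frac{b_w}{d_w!\prod_{l:\,r_{i_l}<\rho_w}(\rho_w-r_{i_l})}.\tag{8}$$
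As $t\to0$, we have $I_w(t)\sim b_wt^{n_w}/n_w!$. So the logarithm of the ratio of the two sides of the equivalence in (8) is $O(1+\log^+(1/t))$ on $(0,\infty)$.

Order the patches by their growth rates in this season, breaking ties arbitrarily. Call a walk *reduced* if between any two visits to the same patch it visits a higher one. A reduced walk visits its highest patch exactly once. By induction it has fewer than $2^N$ terms, so there are finitely many reduced walks.

**Lemma 6.** For fixed endpoints,
$$\sum_{w}m^{n_w}I_w(t)\le e^{\hat bmt}\sum_{w\text{ reduced}}m^{n_w}I_w(t).$$

*Proof.* We prove this for walks confined to a set $S$ of patches, by induction on $|S|$. Let $o$ be the highest patch of $S$. Walks avoiding $o$ are covered by induction. Cut every other walk at its first and last visits to $o$.

Over a duration $u$, the middle parts have total weight at most $e^{(r_o+\hat bm)u}$. This is $e^{\hat bmu}$ times the weight of staying at $o$. The initial and final parts, which may be empty, avoid $o$ and are covered by induction.

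The factors $e^{\hat bmu}$ multiply to $e^{\hat bmt}$ under convolution. Two reduced walks in $S\setminus\{o\}$, joined through a single visit to $o$, form a reduced walk. This proves the lemma. ∎

### 5.2. Two convex functions

A *route* through seasons $1,\dots,Q$ is a sequence of reduced walks $w_1,\dots,w_Q$, one for each season, each starting where the previous one ends. Put
$$n=\sum_qn_{w_q},\qquad d=\sum_qd_{w_q},\qquad U=\sum_q\tau_q\rho_{w_q}-\kappa n,\qquad A=\prod_qc_{w_q}\tau_q^{d_{w_q}}.$$
For $(\beta,\eta,h)\in\mathbb R^3$, define
$$P(\beta,\eta,h)=\lim_{Q\to\infty}\frac1Q\log\sum_{\text{routes}}Ae^{\beta U+\eta d-hn},\qquad \Psi(\beta,\eta,h)=\lim_{Q\to\infty}\frac1Q\max_{\text{routes}}(\beta U+\eta d-hn).$$
By Kingman's theorem and the moment assumptions, both limits exist and are finite and deterministic. Both functions are convex, and $\Psi$ is positively homogeneous.

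The number of routes grows at most exponentially in $Q$, and $\mathbb E|\log\tau_0|<\infty$. Directly from the definitions, there is therefore a constant $C_0$ such that
$$|P-\Psi|\le C_0,\qquad P(x+x')\le P(x)+\Psi(x'),\qquad \Psi(x+x')\le\Psi(x)+\Psi(x').\tag{9}$$

The essential supremum of the gain of a walk $w$ in season $q$ is $\tau_q\rho_w$. Any walk can be made reduced by deleting closed subwalks, without changing $\rho_w$. Hence
$$\Psi(1,0,h)=\mathbb E\tau_0\cdot\Phi(\kappa+h)\qquad(h\ge-\kappa).\tag{10}$$

Apply Lemma 6 and (8) in each season, with $t=T\tau_q$ and $m=e^{-\kappa T-h}$. Lemma 6 costs at most $\hat bmT\,\mathbb E\tau_0$ per season. The mean logarithmic error in (8) tends to zero by dominated convergence. Thus, uniformly for $|h|\le\kappa T/2$,
$$\mathbb E\tau_0\cdot F_T(-\kappa T-h)=P(T,\log T,h)+o(1).\tag{11}$$

### 5.3. Construction of $\gamma$ and $C$

By (10), $\Psi(1,0,0)=0$. So (9) shows that $P$ and $\Psi$ are nonincreasing in $\beta$. It also gives $\Psi(\beta,\eta,h)\ge-\Psi(0,-\eta,-h)$ for $\beta\ge0$. The limits
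$$P_1(\eta,h)=\lim_{\beta\to\infty}P(\beta,\eta,h),\qquad\Psi_1(\eta,h)=\lim_{\beta\to\infty}\Psi(\beta,\eta,h)$$
are therefore finite and convex. They satisfy (9), and $\Psi_1$ is positively homogeneous.

By (3) and (10), $\Psi_1(0,1)<0$. So $P_1$ and $\Psi_1$ decrease in $h$, with slope at most $\Psi_1(0,1)$. Define $\gamma$ as the unique solution of
$$\Psi_1(1,\gamma)=0.$$
Since $0\le d\le n$, we have $\Psi_1(1,0)\ge0\ge\Psi_1(1,1)$. Hence $\gamma\in[0,1]$.

The same argument, now in the direction $(1,\gamma)$, shows that $P_1(\eta,\gamma\eta+h)$ decreases to a finite limit $P_2(h)$ as $\eta\to\infty$. The function $P_2$ is convex and obeys the same slope bound, so it has a unique zero $h_0$. Put
$$C=e^{-h_0},\qquad h_T=\gamma\log T+h_0.$$

Both limits are decreasing, so $P(T,\log T,h_T)\ge P_2(h_0)=0$. By (11) and Lemma 5,
$$m^*(T)\le(C+o(1))\,T^{-\gamma}e^{-\kappa T}.$$
On the other hand, for $\gamma'>\gamma$,
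$$P(T,\log T,\gamma'\log T)\le C_0+\log T\cdot\Psi(T/\log T,1,\gamma')\longrightarrow-\infty.$$
Lemma 5 gives $m^*(T)\ge\frac12T^{-\gamma'}e^{-\kappa T}$ for large $T$. This proves the first assertion of Theorem 3.

To obtain $m^*\sim CT^{-\gamma}e^{-\kappa T}$, it suffices to prove
$$\Psi(\beta,1,\gamma)=o(1/\log\beta)\qquad(\beta\to\infty).\tag{12}$$
Indeed, for fixed $\beta,\eta$ and large $T$, (9) gives
$$P(T,\log T,h_T)\le P(\beta,\eta,\gamma\eta+h_0)+(\log T-\eta)\,\Psi\Big(\frac{T-\beta}{\log T-\eta},1,\gamma\Big).$$
Under (12), the last term tends to zero. Let $T\to\infty$, then $\beta\to\infty$, then $\eta\to\infty$. We obtain $\limsup P(T,\log T,h_T)\le P_2(h_0)=0$. Now (11) and Lemma 5 give the equivalent.

**Case (a).** If the rates in each season are distinct, then $d_w=0$ for every reduced walk. So $\Psi(\beta,1,0)=\Psi(\beta,0,0)=0$ for $\beta\ge0$. Thus $\gamma=0$ and (12) holds.

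### 5.4. Case (b)

**Regeneration.** Consider the distinguished season type. Let $o$ be its best patch, and let $\Delta>0$ be the difference between its best and second-best growth rates. Call a season a *reset* if it has this type and duration $\tau>4N\kappa/\Delta$.

In a reset, any two endpoints are joined by a reduced walk through $o$ with at most $2N$ jumps: concatenate two shortest paths. For a walk avoiding $o$, the value of $\tau\rho_w-\kappa n_w$ is smaller by at least $\tau\Delta-2N\kappa\ge\tau\Delta/2$.

Fix $(\eta,h)$, and discard the walks avoiding $o$ in every reset. For large $\beta$ this does not change $\Psi$. For given endpoints, it changes the sum over walks in a reset by a factor
$$1+O\big((1+\tau)^{2^N}e^{-\beta\tau\Delta/2}\big).$$
This factor tends to $1$ uniformly over resets, so $P$ changes by $o(1)$ as $\beta\to\infty$.

Each remaining walk in a reset has $d_w=0$. It consists of an arbitrary reduced walk ending at $o$, followed by an arbitrary reduced walk starting at $o$. Its coefficient $c_w$ is the product of the coefficients of the two pieces.

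Cut routes at these visits to $o$, assigning the gain $\tau r_o$ to the outgoing piece. The sum over routes then factorizes over *blocks*, and the maximum adds over blocks. A block runs from one cut to the next. It is determined by a reset and the non-reset seasons that follow it, $\ell$ seasons in all. The blocks are independent and identically distributed, and $\ell$ has an exponential tail.

Let $U_*$ be the maximum of $U$ over the routes of a block, and call the maximizers *optimal*. The variable $U_*$ is integrable, and $\Psi(1,0,0)=0$ gives $\mathbb EU_*=0$. By the law of large numbers, for fixed $(\eta,h)$ and large $\beta$,
$$\begin{aligned}\mathbb E\ell\cdot\Psi(\beta,\eta,h)&=\mathbb E\max\big[\beta(U-U_*)+\eta d-hn\big],\\ \mathbb E\ell\cdot P(\beta,\eta,h)&=\mathbb E\log\sum Ae^{\beta(U-U_*)+\eta d-hn}+o(1),\end{aligned}\tag{13}$$
where the maximum and the sum are over the routes of one block.

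**Near ties are rare.** Condition on $\ell$ and on the types in the block. The durations are then independent, with densities bounded by a fixed constant. For two routes,
$$U-U'=\sum_q\tau_q(\rho_{w_q}-\rho_{w'_q})-\kappa(n-n').$$
There are two possibilities.

- Some coefficient $\rho_{w_q}-\rho_{w'_q}$ is nonzero. These coefficients lie in a fixed finite set, so $U-U'$ has a density bounded by a fixed constant.
- All the coefficients vanish, and $U-U'=-\kappa(n-n')$.

Hence, almost surely, all optimal routes have the same sequence $(\rho_{w_q})$ and the same number $n_*$ of jumps.

Let $\Gamma$ be the gap between $U_*$ and the largest value of $U$ strictly below it, with $\Gamma=\infty$ if there is none. A union bound over pairs of routes gives a constant $C_1$ such that
$$\mathbb P(\Gamma\le x\mid\ell)\le C_1^\ell\,x\qquad(x>0).$$
Enlarge $C_1$ so that every route of a block has $n\le C_1\ell$.

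**The constants.** Let $d_*$ be the largest value of $d$ among optimal routes. Let $A_*$ be the sum of $A$ over the optimal routes with $d=d_*$. Monotone convergence in (13) gives
$$\mathbb E\ell\cdot\Psi_1(\eta,h)=\mathbb E[\eta d_*-hn_*]\qquad(\eta\ge0).$$
In particular $\mathbb En_*>0$ and $\mathbb E[d_*-\gamma n_*]=0$. Taking the two successive limits in the second line of (13) then gives
$$\mathbb E\ell\cdot P_2(h)=\mathbb E[\log A_*-hn_*].$$
Therefore
$$\gamma=\frac{\mathbb Ed_*}{\mathbb En_*},\qquad\log C=-\frac{\mathbb E\log A_*}{\mathbb En_*}.\tag{14}$$

**Proof of (12).** Every route has $|d-\gamma n|\le C_1\ell$. So the quantity
$$\max\big[\beta(U-U_*)+d-\gamma n\big]-(d_*-\gamma n_*)$$
lies in $[0,2C_1\ell]$, and it vanishes unless $\beta\Gamma\le2C_1\ell$. Consequently
$$0\le\mathbb E\ell\cdot\Psi(\beta,1,\gamma)\le\mathbb E\Big[2C_1\ell\,\min\big(1,\,2\ell C_1^{\ell+1}/\beta\big)\Big].$$
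Use $\min(1,x)\le x^\alpha$ with $\alpha>0$ small. Since $\ell$ has an exponential tail, the right side is $O(\beta^{-\alpha})$. This proves (12), and Theorem 3. ∎

## 6. Proof of Theorem 4

### Part (a)

Apply Section 4 with the single interval $[0,1]$. Consider a closed itinerary with $n\ge2$ jumps over $j$ periods. The integral of $\pm\cos2\pi s$ over any interval is at most $1/\pi$, and $\int_0^1|\cos2\pi s|\,ds=2/\pi$. Hence
$$G\le\frac{\min(n,2j)}{\pi}-\varepsilon j.$$
It follows that $G/n\le1/\pi-\varepsilon/2$. Equality holds exactly when $n=2j$ and the itinerary always occupies the better patch.

The only critical cycle is therefore the loop given by the walk $(1,2,1)$. Its gain has a unique maximum, at the jump times $(1/4,3/4)$, with Hessian $-4\pi I$. Laplace's method gives
$$J_e(T)\sim T^2\cdot\frac{2\pi}{4\pi T}\,e^{(2/\pi-\varepsilon)T}=\frac T2\,e^{(2/\pi-\varepsilon)T}.$$
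By (6) and (7), $\kappa=1/\pi-\varepsilon/2$, $\gamma=1/2$, $\nu=0$ and $C=\sqrt2$.

### Part (b)

Call a season *active* if $u=\pm1$, and *neutral* if $u=0$. When $\theta=0$ the state $0$ is transient, and we discard it.

**The exponent.** Omit the common rate $-\varepsilon$ for the moment. Neutral seasons then do not affect the optimal value of $G-kn$, and we delete them. The remaining time is a fraction $1/(1+\theta)$ of the total. In this time $u$ changes sign at rate $(1-\theta)+\theta=1$.

Let $V_i(t)$ be the optimal value of $G-kn$ over itineraries ending at patch $i$. Then $|V_1-V_2|\le k$. If $u=1$ on $[s,s+t]$, then
$$V_1(s+t)=V_1(s)+t,\qquad V_2(s+t)=\max\{V_2(s)-t,\ V_1(s+t)-k\}.$$
The case $u=-1$ is symmetric. So $Y=V_1-V_2$ moves at velocity $2u$ in $[-k,k]$ and sticks at the endpoints. The mean $(V_1+V_2)/2$ grows at rate $1$ while $Y$ is stuck, and is constant otherwise.

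The Markov process $(Y,u)$ regenerates at $(k,1)$. Its stationary law has density $1/(4(1+k))$ on $(-k,k)$ for each sign of $u$, and atoms of mass $1/(2(1+k))$ at $(k,1)$ and $(-k,-1)$. Indeed, the equal constant densities balance in the interior, and the flux into each atom, which is twice the density, equals the flux out of it. Therefore
$$\Phi(k)=\frac1{(1+\theta)(1+k)}-\varepsilon,\qquad\kappa=\frac1{(1+\theta)\varepsilon}-1.$$

**The prefactor.** Theorem 3(b) applies, with $u=1$ as the distinguished type. Given a route, label each active season by the patch at which its walk attains $\rho_w$. By Section 5.4, almost surely all optimal routes of a block have the same labels. They make exactly one jump for each change of label between consecutive active seasons, and no other jumps.

At a change of label, both labels are the favourable patches of their seasons. Otherwise, giving the offending season its neighbour's label would increase the gain without adding a change. So labels change only where the sign of the active seasons changes. Each such jump is of one of two kinds.

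- The two active seasons are adjacent. The jump may be assigned to either of them, with factor $1/2$ in each case by (8). It contributes $0$ to $d_*$ and a factor $1$ to $A_*$.
- A neutral season of duration $\tau$ lies between them. Then $d$ is maximized by jumping in that season. The jump contributes $1$ to $d_*$ and a factor $\tau$ to $A_*$.

The resets and the optimal labels are determined by the signs and durations of the active seasons. Given these, each change of sign passes through a neutral season with probability $\theta$, and the duration of that season is exponential with rate $2$. The mean logarithm of such a duration is $-\gamma_E-\log2$. Hence
$$\mathbb Ed_*=\theta\,\mathbb En_*,\qquad\mathbb E\log A_*=-\theta(\gamma_E+\log2)\,\mathbb En_*.$$
By (14), $\gamma=\theta$ and $C=(2e^{\gamma_E})^\theta$. ∎

## 7. A seasonal environment with no power-law prefactor

We show that some hypothesis such as (a) or (b) is needed for the equivalent in Theorem 3.

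Use the two patches and three season types of Theorem 4(b). Repeat the types $u=1,-1,1,0,-1,0$ cyclically, with durations $10,10,10,1,\tau,1$. In each cycle draw $\tau\in(0,1)$ independently, with
$$\mathbb P(\tau>1-x)=\big(1+\log(1/x)\big)^{-1/2}\qquad(0<x\le1).$$
Then $\mathbb E|\log\tau|<\infty$. Take $\varepsilon=(28-\mathbb E\tau)/(32+\mathbb E\tau)$, so that both patches are sinks.

Maximize $\sum_q\tau_q\rho_{w_q}+zd-kn$ over routes, for $k$ near $1$ and small $z\ge0$. An optimal route uses the favourable patch in each long season. It either ignores the season of duration $\tau$, or exploits it by jumping in the two adjacent neutral seasons. The mean value per cycle is
$$\mathbb E\big[30-2k+\max(-\tau,\ \tau-2k+2z)-\varepsilon(32+\tau)\big]=2(1-k)+2\,\mathbb E(\tau-k+z)_+ .$$
It follows that $\kappa=1$ and that, for large $\beta$,
$$3\Psi(\beta,1,0)=\mathbb E\big(1-\beta(1-\tau)\big)_+ .$$
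This tends to zero, so $\gamma=0$. However, it is at least $\frac12(1+\log2\beta)^{-1/2}$. By (9), for every fixed $h$,
$$P(T,\log T,h)\ge\log T\cdot\Psi(T/\log T,1,0)-O(1)\longrightarrow+\infty.$$
By (11) and Lemma 5, $m^*(T)e^{T}\to0$. Theorem 3 gives $m^*(T)e^T=T^{o(1)}$. So $m^*(T)e^T$ is not equivalent to a positive constant times any power of $T$.
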